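# A short proof of the Bucci–Toundykov theorem on attractors for a wave/plate system with localised damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucci and Toundykov proved that a three-dimensional wave equation with a cubic source and localised nonlinear damping, coupled to a damped Berger plate, has a smooth global attractor of finite fractal dimension. We give a short proof of their theorem at full strength. A single multiplier inequality with a time-independent weight yields unique continuation, asymptotic compactness and the stability estimate on the attractor. We use no space-time Carleman estimate, no quoted unique continuation or observability theorem, and no regularity bootstrap. The source need only be $C^1$.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain with boundary $\Gamma$ and outer normal $\nu$. Let $\Gamma_0\subset\Gamma$ be a connected, relatively open set with smooth nonempty boundary, and put $\Gamma_1=\Gamma\setminus\overline{\Gamma_0}$. Given $\alpha,\beta,\kappa>0$, $Q\in\mathbb R$ and $p_0\in L^2(\Gamma_0)$, consider

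$$
\begin{cases}
\zeta_{tt}-\Delta\zeta+\chi(x)g(\zeta_t)=f(\zeta)&\text{in }\Omega,\\
\partial_\nu\zeta=\alpha\kappa\,\mathbf 1_{\Gamma_0}w_t&\text{on }\Gamma,\\
w_{tt}+\Delta^2w+b(w_t)+\beta\kappa\,\zeta_t=p_0+m(w)\Delta w&\text{in }\Gamma_0,\\
w=\Delta w=0&\text{on }\partial\Gamma_0,
\end{cases}\tag{1}
$$

where $m(w)=\int_{\Gamma_0}|\nabla w|^2-Q$. The state is $y=(U,U_t)$ with $U=(\zeta,w)$. It lies in

$$
Y=V\times H,\qquad V=H^1(\Omega)\times(H^2\cap H_0^1)(\Gamma_0),\qquad H=L^2(\Omega)\times L^2(\Gamma_0).
$$

In the following hypotheses, $c$ and $C$ are positive constants.

- **(G)** $0\le\chi\in L^\infty(\Omega)$, and $\chi\ge c$ on $\omega\cap\Omega$ for some open set $\omega\subset\mathbb R^3$ containing $\overline{\Gamma_0}$. There is $d\in C^3(\overline\Omega)$ with Hessian $\nabla^2d\ge I$ and with $\partial_\nu d=0$ on a neighbourhood of $\Gamma\setminus\omega$ in $\Gamma$.
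- **(F)** $f\in C^1(\mathbb R)$, $|f'(s)|\le C(1+s^2)$, and $\limsup_{|s|\to\infty}f(s)/s<0$.
- **(D1)** $g$ and $b$ are continuous, nondecreasing, and vanish exactly at $0$. For $|s|\ge1$, $c|s|\le|g(s)|\le C|s|$ and $|b(s)|\ge c|s|$.
- **(D2)** $g,b\in C^1(\mathbb R)$, $c\le g'(s)\le C$, and $c\le b'(s)\le C(1+sb(s))$.

Let $S(t)$ be the semigroup of (1) and $\mathcal N$ its set of equilibria. Let $M^u(\mathcal N)$ be the union of the complete trajectories $y:\mathbb R\to Y$ with $\operatorname{dist}(y(t),\mathcal N)\to0$ as $t\to-\infty$.

**Theorem.** *Assume* (G), (F) *and* (D1).

**(a)** *$S(t)$ has a compact global attractor $\mathscr A$, and $\mathscr A=M^u(\mathcal N)$. For every $y\in Y$, $\operatorname{dist}(S(t)y,\mathcal N)\to0$ as $t\to\infty$.*

**(b)** *If* (D2) *also holds, then $\mathscr A$ has finite fractal dimension and is bounded in the domain of the generator. In particular, $(\zeta,\zeta_t,w,w_t)$ is bounded on $\mathscr A$ in $H^2(\Omega)\times H^1(\Omega)\times H^4(\Gamma_0)\times H^2(\Gamma_0)$.*

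This contains both main results of Bucci and Toundykov [2, Theorems 2.5 and 2.7]. They assume $f\in C^2$ with $|f''(s)|\le C(1+|s|)$, which implies our growth condition. They also assume that $\Gamma_1$ is a convex wall on which $(x-x_0)\cdot\nu\le0$. This provides the function $d$, as recalled in [2, §3.3] from [13]; the appendix gives a direct proof. The plate displacement space is written $H^2_0$ in [2], but the hinged conditions and the plate operator used there correspond to $H^2\cap H^1_0$.

### Previous work

Bucci, Chueshov and Lasiecka [1] treated (1) with damping on all of $\Omega$. For a single locally damped wave equation with a cubic source, Feireisl and Zuazua [9] obtained the attractor. Chueshov, Lasiecka and Toundykov [6] proved its smoothness and finite dimensionality.

The only proof I know for the coupled system is that of [2]. It has four main components:

1. an unweighted multiplier estimate, for compactness (Propositions 4.1–4.3 there);
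2. a unique continuation theorem quoted from [13];
3. a Carleman identity and estimate with weight $e^{\tau(d(x)-c|t-T/2|^2)}$, whose proofs are referred to [6], followed by removal of the weight (Proposition 3.1, Lemma 5.1, Proposition 5.3);
4. a two-pass bootstrap, which first proves each trajectory smooth near $t=-\infty$ and then obtains uniform bounds from a finite net of smooth points (Lemma 5.2, Proposition 5.4).

Later work on the single wave equation also relies on substantial outside results. Ma and Seminario-Huertas [14] use the estimates of [6]. Cavalcanti, Ma, Marín-Rubio and Seminario-Huertas [3] allow $C^1$ sources in the Dirichlet problem, using Carleman estimates of Triggiani and Yao. Joly and Laurent [11] allow more general geometry and growth, for linear damping and analytic sources, using the Robbiano–Zuily uniqueness theorem.

### What is new

The contribution is the proof, which rests on two observations.

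**The weight need not depend on time.** Attractor theory does not need a sharp observation time. With the weight $e^{\tau d(x)}$, a few integrations by parts give a differential inequality (Lemma 1). This inequality and its consequence, Lemma 2, replace the estimates in components 1–3.

**Truncation replaces the bootstrap.** Near a compact subset of $H^1$, the potential $f'(\zeta)$ is a bounded function plus a function that is small in $L^3$. This replaces component 4 and removes the need for $f''$.

Several ideas are borrowed. Conjugating by a convex weight and testing with the skew-symmetric part is the classical Carleman computation; see [8] for Schrödinger evolutions. Absorbing the critical potential by a large parameter comes from [6]. The double limit in Lemma 4 is Khanmamedov's [12]. The correction of the plate energy, and the passage from (17) to regularity and dimension, follow the quasi-stability method of Chueshov and Lasiecka [5]. Compactness of invariant sets is used against critical terms, in other forms, in [5, 6, 15]. As in [16], we need unique continuation only for complete trajectories. Coron [7] constructs a strict Lyapunov function for the locally damped linear wave equation in one dimension.

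All the steps we borrow are proved below. The outside inputs are Sobolev and trace theorems, elliptic regularity, basic monotone operator theory, and elementary properties of limit sets.

## 2. The semigroup

This section collects standard facts. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and product on $\Omega$ or $\Gamma_0$, and $\|\cdot\|_1$ for the $H^1(\Omega)$ norm. Set

$$
\|U\|_H^2=\beta\|\zeta\|^2+\alpha\|w\|^2,\qquad \|U\|_V^2=\beta\|\zeta\|_1^2+\alpha\|\Delta w\|^2 .
$$

The embedding $V\subset H$ is compact, $H^1(\Omega)\subset L^6(\Omega)$, and $H^2(\Gamma_0)\subset C(\overline{\Gamma_0})$.

Let $A:V\to V'$ be the Riesz map. Then (1) reads $U_{tt}+AU+JU_t+G(U_t)=F(U)$, where, for $W=(\zeta',w')$,

$$
\langle JW,(\varphi_1,\varphi_2)\rangle=\alpha\beta\kappa\int_{\Gamma_0}(\zeta'\varphi_2-w'\varphi_1),
$$

$$
G(W)=(\chi g(\zeta'),\,b(w')),\qquad F(U)=(f(\zeta)+\zeta,\ p_0+m(w)\Delta w).
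$$

**The sources.** Let $U_1,U_2$ lie in a ball of $V$. Write $Z=U_1-U_2=(z,v)$ and $m_i=m(w_i)$. Then $F(U_1)-F(U_2)=(qz+z,\tilde f)$, where $q=\int_0^1f'(\zeta_2+sz)\,ds$ and

$$
|q|\le C(1+\zeta_1^2+\zeta_2^2),\qquad \|q\varphi\|\le\|q\|_{L^3}\|\varphi\|_{L^6}\le C\|\varphi\|_1\quad(\varphi\in H^1(\Omega)),\tag{2}
$$

$$
\tilde f=m_1\Delta v+(m_1-m_2)\Delta w_2,\qquad |m_1-m_2|=|(\Delta(w_1+w_2),v)|\le C\|v\|.\tag{3}
$$

Thus $F:V\to H$ is Lipschitz on balls. It is also sequentially weakly continuous: if $U_n\rightharpoonup U$ in $V$, then $m(w_n)\to m(w)$, and $f(\zeta_n)$ is bounded in $L^2$ and converges to $f(\zeta)$ in measure.

We have $F=-\Pi'$, where

$$
\Pi(U)=-\beta\int_\Omega\int_0^{\zeta}(f(s)+s)\,ds\,dx+\tfrac\alpha4m(w)^2-\alpha(p_0,w).
$$

Hence $\Pi(U_1)-\Pi(U_2)=-\int_0^1(F(U_2+sZ),Z)_H\,ds$. So on balls of $V$, the function $\Pi$ is Lipschitz for the norm of $H$. The same formula and the weak continuity of $F$ give

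$$
\tfrac{d}{dt}\Pi(U)=-(F(U),U_t)_H\quad\text{a.e.}\tag{4}
$$

whenever $U(t)$ is bounded in $V$ and Lipschitz in $H$.

**Generation.** Put $\mathbb F(U,W)=(0,F(U))$ and

$$
\mathbb A(U,W)=(-W,\ AU+JW+G(W)),\qquad \operatorname{dom}\mathbb A=\{(U,W)\in V\times V:AU+JW\in H\}.
$$

The domain is dense in $Y$, since $A^{-1}H$ is dense in $V$. The operator $J$ is skew, and $G:V\to H$ is monotone, continuous and bounded on balls. Thus $\mathbb A$ is monotone. The map $I+A+J+G:V\to V'$ is monotone, continuous and coercive, so it is onto by the Browder–Minty theorem. Therefore $I+\mathbb A$ is onto, and $\mathbb A$ is maximal monotone.

For $(U,W)\in\operatorname{dom}\mathbb A$, the Neumann datum $\alpha\kappa\mathbf 1_{\Gamma_0}w'$ lies in $H^1(\Gamma)$, because $w'\in H_0^1(\Gamma_0)$. Elliptic regularity gives

$$
\|\zeta\|_{H^2}+\|w\|_{H^4}\le C\big(\|AU+JW\|_H+\|W\|_V\big).\tag{5}
$$

We use the following standard fact [4, Theorem 7.2]. If $\mathbb A$ is maximal monotone with $\mathbb A0=0$, and $\mathbb F$ is Lipschitz on balls, then $y_t+\mathbb Ay=\mathbb Fy$ has a unique *strong* solution for each datum in $\operatorname{dom}\mathbb A$. This solution is locally Lipschitz in time, takes values in $\operatorname{dom}\mathbb A$, and continues as long as it stays bounded.

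Define the energy and the dissipation by

$$
\mathcal E(y)=\tfrac12\|y\|_Y^2+\Pi(U),\qquad D=\beta\int_\Omega\chi g(\zeta_t)\zeta_t+\alpha\int_{\Gamma_0}b(w_t)w_t\ge0 .
$$

By (F), $\int_0^sf\le C-cs^2$, so $\mathcal E(y)\ge c\|y\|_Y^2-C$. Strong solutions satisfy $\frac d{dt}\mathcal E=-D$, so they are global.

By monotonicity and Gronwall's lemma, $S(t)$ is Lipschitz on bounded sets, uniformly for bounded $t$. It therefore extends to $Y$ by density. By Fatou's lemma, all solutions satisfy

$$
\mathcal E(y(t))+\int_s^tD\le\mathcal E(y(s))\qquad(s\le t).\tag{6}
$$

The sets $B_R=\{\mathcal E<R\}$ are open, bounded and forward invariant, and every bounded set lies in one of them. Solutions in $B_R$ satisfy $\int_0^\infty D\le C_R$. They are locally uniform limits of strong solutions in $B_R$.

**A criterion for the domain.** We have

$$
\|S(h)y-y\|_Y\le\lambda h\ \text{ for all }h>0\quad\Longrightarrow\quad y\in\operatorname{dom}\mathbb A,\ \ \|\mathbb Ay-\mathbb Fy\|_Y\le\lambda.\tag{7}
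$$

Indeed, for $a\in\operatorname{dom}\mathbb A$, monotonicity and density give

$$
\tfrac12\|S(h)y-a\|_Y^2-\tfrac12\|y-a\|_Y^2\le\int_0^h(\mathbb FS(t)y-\mathbb Aa,\ S(t)y-a)_Y\,dt.
$$

Divide by $h$, and let $p$ be a weak cluster point of $(S(h)y-y)/h$ as $h\to0$. Then $(\mathbb Fy-p-\mathbb Aa,y-a)_Y\ge0$ for all $a$. Maximality gives $\mathbb Ay=\mathbb Fy-p$, which proves (7).

In particular, equilibria have the form $(U,0)$ with $AU=F(U)$. Testing with $\zeta$ and $w$ gives

$$
\|\nabla\zeta\|^2\le C-c\|\zeta\|^2,\qquad \|\Delta w\|^2\le(p_0,w)+Q^2/4 .
$$

So $\mathcal N$ is bounded.

## 3. The multiplier inequality

Fix $R$. From now on, constants may depend on $R$, but not on time or on the solutions.

Let $y_1,y_2$ be solutions in $B_R$, with dissipations $D_1,D_2$. Keep the notation $Z=(z,v)$, $q$, $\tilde f$ of (2)–(3), and set

$$
E=\|y_1-y_2\|_Y^2,\qquad \tilde g=\chi\,\big(g(\partial_t\zeta_1)-g(\partial_t\zeta_2)\big),\qquad \tilde b=b(\partial_tw_1)-b(\partial_tw_2).
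$$

For strong solutions,

$$
z_{tt}-\Delta z=qz-\tilde g,\qquad \partial_\nu z=\alpha\kappa\mathbf 1_{\Gamma_0}v_t,\qquad v_{tt}+\Delta^2v+\beta\kappa z_t=\tilde f-\tilde b,\tag{8}
$$

$$
\tfrac d{dt}E+2\tilde D=2\,(F(U_1)-F(U_2),Z_t)_H,\qquad \tilde D:=\beta(\tilde g,z_t)+\alpha(\tilde b,v_t)\ge0.\tag{9}
$$

By (5), $(z,z_t,z_{tt})$ is locally bounded in $H^2\times H^1\times L^2$, and $(v,v_t,v_{tt})$ in $H^4\times H^2\times L^2$. This justifies the computations below, which hold for almost every $t$.

By (G), the set $\Gamma_*=\overline{\Gamma_0}\cup\operatorname{supp}\partial_\nu d$ is a compact subset of $\omega$. Choose an open set $\omega_1$ with $\Gamma_*\subset\omega_1\Subset\omega$, and a smooth function $\psi$ with

$$
\psi=0\text{ near }\Gamma_*,\qquad \psi=1\text{ near }\mathbb R^3\setminus\omega_1,\qquad \partial_\nu\psi=0\text{ on }\Gamma.
$$

To construct $\psi$, take $\psi_0$ with the first two properties and put $\psi=\eta\,(\psi_0\circ\pi)+(1-\eta)\psi_0$. Here $\pi$ is the nearest-point projection onto $\Gamma$, and $\eta$ equals $1$ near $\Gamma$ and is supported in a sufficiently thin collar.

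**Lemma 1.** *There are a bounded bilinear form $P_0$ on $H^1(\Omega)\times L^2(\Omega)$ and a constant $C_0>0$ such that any two strong solutions in $B_R$ satisfy*

$$
\tfrac d{dt}P_0(z,z_t)+\|z\|_1^2\le C_0\big(\|\tilde g\|^2+\|z\|_{H^1(\omega_1\cap\Omega)}^2\big).\tag{10}
$$

*Proof.* For $\tau\ge1$ put

$$
u=e^{\tau d}\psi z,\qquad Mu=2\nabla d\cdot\nabla u+(\Delta d)u,\qquad X=\|\nabla u\|^2+\tau^2\|u\nabla d\|^2 .
$$

By (8),

$$
u_{tt}-\Delta u-\tau^2|\nabla d|^2u+\tau Mu=qu-r,\qquad r=e^{\tau d}\big(\psi\tilde g+2\nabla\psi\cdot\nabla z+z\Delta\psi\big).\tag{11}
$$

The function $u$ vanishes near $\Gamma_*$, and $\partial_\nu u=\partial_\nu d=0$ on the rest of $\Gamma$. So the following integrations by parts have no boundary terms.

Since $\varphi M\varphi=\operatorname{div}(\varphi^2\nabla d)$, we have $(u,Mu)=(u_t,Mu_t)=0$. The first identity and $\Delta d\ge3$ give

$$
3\tau\|u\|^2\le\tau\int_\Omega u^2\Delta d=-2\tau(u\nabla d,\nabla u)\le X.\tag{12}
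$$

In particular, $\|u\|_1^2\le2X$.

Now multiply (11) by $Mu$. The first three terms are computed from

$$
\begin{aligned}
(u_{tt},Mu)&=\tfrac d{dt}(u_t,Mu),\\
(-\Delta u,Mu)&=(\nabla u,\nabla Mu)=2\int_\Omega\nabla^2d(\nabla u,\nabla u)+(u\nabla\Delta d,\nabla u),\\
-(|\nabla d|^2u,Mu)&=\int_\Omega u^2\,\nabla d\cdot\nabla|\nabla d|^2=2\int_\Omega u^2\,\nabla^2d(\nabla d,\nabla d).
\end{aligned}
$$

In the second line, the term $\operatorname{div}(|\nabla u|^2\nabla d)$ has integrated to zero. Since $\nabla^2d\ge I$, we obtain

$$
\tfrac d{dt}(u_t,Mu)+2X\le C\|u\|\|\nabla u\|+(qu-r,Mu)-\tau\|Mu\|^2\le C\|u\|\|\nabla u\|+\frac{\|qu-r\|^2}{4\tau}.
$$

By (2) and (12), the right side is at most $C\tau^{-1/2}X+\|r\|^2$, with $C$ independent of $\tau$. Fix $\tau$ so that $C\tau^{-1/2}\le1$. Then

$$
\tfrac d{dt}(u_t,Mu)+X\le\|r\|^2\le C\big(\|\tilde g\|^2+\|z\|_{H^1(\omega_1\cap\Omega)}^2\big).
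$$

Outside $\omega_1$ we have $z=e^{-\tau d}u$, so $\|z\|_1^2\le CX+\|z\|^2_{H^1(\omega_1\cap\Omega)}$. A constant multiple of $(u_t,Mu)$ is therefore the required $P_0$. ∎

The map $\varphi\mapsto g(\varphi)$ is continuous on $L^2(\Omega)$. Hence the time-integrated form of (10) extends by density to all solutions in $B_R$.

**Lemma 2.** *There is a bounded quadratic form on $Y$ whose value $P$ at $y_1-y_2$ satisfies, for any two strong solutions in $B_R$,*

$$
\tfrac d{dt}P+E\le C\big(\mathcal R+\|Z\|_H^2\big),\qquad \mathcal R:=\int_\Omega\chi z_t^2+\|\tilde g\|^2+\|v_t\|^2+|(\tilde b,v)|.\tag{13}
$$

*Proof.* Choose a smooth function $\theta\ge-\frac12$ with $\theta=C_0$ on $\omega_1$ and $\theta=-\frac12$ outside $\omega$. Multiply the wave equation in (8) by $\theta z$ and the plate equation by $v$:

$$
\tfrac d{dt}(z_t,\theta z)+\int_\Omega\theta\,(|\nabla z|^2-z_t^2)=\big(\theta(qz-\tilde g)-\nabla\theta\cdot\nabla z,\ z\big)+\alpha\kappa C_0(z,v_t)_{\Gamma_0},
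$$

$$
\tfrac d{dt}(v_t+\beta\kappa z,\,v)_{\Gamma_0}+\|\Delta v\|^2=\|v_t\|^2+\beta\kappa(z,v_t)_{\Gamma_0}+(\tilde f-\tilde b,v).
$$

Add both identities to (10). Let $P_1$ be the sum of the three differentiated expressions; it is a bounded quadratic form in $y_1-y_2$. In $\Omega$ we have

$$
1+\theta-C_0\mathbf 1_{\omega_1}\ge\tfrac12,\qquad -\theta\ge\tfrac12-C\chi .
$$

Using (2), (3) and the trace theorem, we get

$$
\tfrac d{dt}P_1+\tfrac12\|z\|_1^2+\tfrac12\|z_t\|^2+\|\Delta v\|^2\le C\big(\mathcal R+\|Z\|_H^2\big)+C\sqrt E\,\big(\|Z\|_H+\|v_t\|\big).
$$

Add $\|v_t\|^2$ to both sides, so that the left side is at least $\frac d{dt}P_1+cE$. Absorb the last term by Young's inequality, and take $P=2P_1/c$. ∎

## 4. Existence of the attractor

**Lemma 3 (unique continuation).** *A complete trajectory with constant energy is an equilibrium.*

*Proof.* The trajectory $y$ lies in some $B_R$. By (6) and (D1), $w_t=0$ and $\chi\zeta_t=0$.

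Fix $h>0$ and take $y_1=y(\cdot+h)$, $y_2=y$. Then $\tilde g=0$, and $z=0$ in $\omega\cap\Omega$. So the right side of (10) vanishes. Since $\|z_t\|$ is bounded, integration gives

$$
\int_s^t\|z\|_1^2\le C\big(\|z(s)\|_1+\|z(t)\|_1\big)\qquad(s<t).
$$

The right side is bounded, so $\|z\|_1\in L^2(\mathbb R)$. We can therefore send $s\to-\infty$ and $t\to\infty$ along sequences on which $\|z\|_1\to0$. This gives $z\equiv0$. As $h$ was arbitrary, $y$ is constant. ∎

**Lemma 4 (asymptotic compactness).** *If $x_n\in B_R$ and $t_n\to\infty$, then $S(t_n)x_n$ has a convergent subsequence.*

*Proof.* By (D1), for each $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $s\in\mathbb R$,

$$
s^2+g(s)^2\le\varepsilon+C_\varepsilon\,sg(s),\qquad s^2+|b(s)|\le\varepsilon+C_\varepsilon\,sb(s).
$$

Take two strong solutions in $B_R$. Since $\|v\|_{L^\infty}\le C$, these inequalities give $\mathcal R\le C\varepsilon+C_\varepsilon(D_1+D_2)$. By (9),

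$$
\tfrac d{dt}(tE)\le E+2t\,(F(U_1)-F(U_2),Z_t)_H .
$$

Add this to (13) and integrate over $[0,T]$. Since $P$ and $\int_0^\infty D_i$ are bounded,

$$
TE(T)\le C\varepsilon T+C_\varepsilon+C\int_0^T\|Z\|_H^2\,dt+2\int_0^Tt\,(F(U_1)-F(U_2),Z_t)_H\,dt.\tag{14}
$$

Suppose the lemma fails. After passing to a subsequence, there is $\delta>0$ with

$$
\|S(t_n)x_n-S(t_k)x_k\|_Y^2\ge\delta\qquad(n\ne k).
$$

Each $S(t_n)$ is continuous. So, after decreasing $\delta$, we may assume $x_n\in B_R\cap\operatorname{dom}\mathbb A$. Fix $\varepsilon$, and then $T$, so that $C\varepsilon T+C_\varepsilon<\delta T$ in (14).

For large $n$, let $(U_n,\partial_tU_n)(t)=S(t_n-T+t)x_n$ on $[0,T]$. By Arzelà–Ascoli, a subsequence satisfies $U_n\to U$ in $C([0,T];H)$, where $U$ is bounded in $V$ and Lipschitz in $H$. By Section 2, $\Pi(U_n)\to\Pi(U)$ uniformly, and

$$
\partial_tU_n\rightharpoonup U_t,\qquad F(U_n)\rightharpoonup F(U)\qquad\text{in }L^2(0,T;H).
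$$

Put

$$
a_{nk}=\int_0^Tt\,(F(U_n),\partial_tU_k)_H\,dt,\qquad a=\int_0^Tt\,(F(U),U_t)_H\,dt .
$$

Both iterated limits of $a_{nk}$ equal $a$. By (4), applied to $U_n$ and to $U$,

$$
a_{nn}=\int_0^T\Pi(U_n)\,dt-T\,\Pi(U_n(T))\longrightarrow a .
$$

Apply (14) to the $n$-th and $k$-th solutions. Its last integral equals $a_{nn}+a_{kk}-a_{nk}-a_{kn}$. Thus both integrals in (14) tend to zero as $k\to\infty$ and then $n\to\infty$. We get $\delta T\le C\varepsilon T+C_\varepsilon$, a contradiction. ∎

**Proof of part (a).** Let $\Lambda_R$ be the set of limits of convergent sequences $S(t_n)x_n$ with $x_n\in B_R$ and $t_n\to\infty$. By Lemma 4, $\Lambda_R$ is compact, satisfies $S(t)\Lambda_R=\Lambda_R$, and attracts $B_R$. Also by Lemma 4, every forward orbit is precompact.

The limit set of a precompact forward or backward orbit is a union of complete trajectories. The energy is constant on this set, since it is monotone along the orbit. By Lemma 3, the limit set lies in $\mathcal N$.

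For forward orbits, this gives $\operatorname{dist}(S(t)y,\mathcal N)\to0$. For backward orbits in $\Lambda_R$, it gives $\Lambda_R\subset M^u(\mathcal N)$.

Conversely, let $R>\sup_{\mathcal N}\mathcal E$. The energy is nonincreasing in time and uniformly continuous on bounded sets. So a complete trajectory $y$ that approaches $\mathcal N$ as $t\to-\infty$ lies in $B_R$. Then $y(t)=S(n)y(t-n)$ for all $n$, and hence $y(t)\in\Lambda_R$.

Thus $\Lambda_R=M^u(\mathcal N)$ for all large $R$. This set is compact and invariant, and it attracts every bounded set. It is the global attractor $\mathscr A$. ∎

## 5. Regularity and dimension

Assume (D2), and fix $R$ with $\mathscr A\subset B_R$. Steps 1 and 2 concern any two strong solutions in $B_R$.

**Step 1: the damping terms.** By (D2), the first three terms of $\mathcal R$ are at most $C\tilde D$. For the fourth, write $\tilde b=\sigma v_t$, where $\sigma$ is the mean of $b'$ between $\partial_tw_1$ and $\partial_tw_2$. On any compact interval, $sb(s)$ is largest at an endpoint. Hence

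$$
0\le\sigma\le C\big(1+b(\partial_tw_1)\,\partial_tw_1+b(\partial_tw_2)\,\partial_tw_2\big).
$$

We have $|(\tilde b,v)|\le\int_{\Gamma_0}\sigma v_t^2+\int_{\Gamma_0}\sigma v^2$ and $\|v\|_{L^\infty}^2\le CE$. So (13) gives

$$
\tfrac d{dt}P+E\le C\big(\tilde D+(D_1+D_2)E+\|Z\|_H^2\big).\tag{15}
$$

**Step 2: a Lyapunov function.** Note that $\|\nabla v\|^2=-(\Delta v,v)\le C\|Z\|_H\sqrt E$. For a large constant $K$, the function

$$
\tilde E=E+\alpha m_1\|\nabla v\|^2+K\|Z\|_H^2
$$

therefore satisfies $\frac12E\le\tilde E\le CE$. The correction cancels the term $2\alpha m_1(\Delta v,v_t)$ in (9):

$$
\tfrac d{dt}\tilde E+2\tilde D=2\beta(qz+z,z_t)+2\alpha(m_1-m_2)(\Delta w_2,v_t)+\alpha\dot m_1\|\nabla v\|^2+2K(Z,Z_t)_H .
$$

Here $|\dot m_1|=2|(\Delta w_1,\partial_tw_1)|\le C$. By (3), the right side is at most $C(\|qz\|+\|Z\|_H)\sqrt E$.

Put $L=N\tilde E+P$. Take $N$ so large that $E\le L\le CE$ and $2N$ exceeds the constant in (15). Young's inequality gives

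$$
\tfrac d{dt}L+\tfrac12E\le C\big(\|qz\|^2+(D_1+D_2)E+\|Z\|_H^2\big).\tag{16}
$$

**Step 3: truncation.** Given $\varepsilon>0$, consider the open sets

$$
\mathcal O_k=\big\{y\in B_R:\ \|(|\zeta|-k)_+\|_{L^6}<\varepsilon\big\},\qquad k\in\mathbb N .
$$

They increase with $k$ and cover $B_R$. Since $\mathscr A$ is compact, some $\mathcal O_k$ contains it. By (2),

$$
|q|\le C\big(1+k^2+(|\zeta_1|-k)_+^2+(|\zeta_2|-k)_+^2\big).
$$

So for $y_1,y_2\in\mathcal O_k$, Hölder's inequality gives

$$
\|qz\|\le C\varepsilon^2\|z\|_1+C(1+k^2)\|z\|,
$$

with $C$ independent of $\varepsilon$ and $k$.

Fix $\varepsilon$ so small that the first term contributes at most $\frac14E$ to (16), and fix the corresponding $k$. Then, for some $\gamma>0$, strong solutions that stay in $\mathcal O_k$ satisfy

$$
\tfrac d{dt}L+\gamma L\le C(D_1+D_2)L+C\|Z\|_H^2 .
$$

Since $\int_0^\infty(D_1+D_2)\le C$, Gronwall's lemma yields

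$$
E(t)\le Ce^{-\gamma t}E(0)+C\sup_{[0,t]}\|Z\|_H^2 .\tag{17}
$$

On each $[0,t]$, a solution in $\mathscr A$ is a uniform limit of strong solutions in its open neighbourhood $\mathcal O_k$. Hence (17) holds for any two solutions in $\mathscr A$.

**Step 4: regularity.** Every point of $\mathscr A$ is $y(0)$ for a complete trajectory $y$ in $\mathscr A$. For $h>0$, apply (17) to $y(\cdot+h)$ and $y$ on $[-t,0]$. Since $U_t$ is bounded in $H$, we have $\|Z\|_H\le Ch$. Letting $t\to\infty$ gives

$$
\|y(h)-y(0)\|_Y\le Ch .
$$

By (7), $\mathscr A\subset\operatorname{dom}\mathbb A$ and $\mathbb A$ is bounded on $\mathscr A$. Thus $\|W\|_V$ is bounded for $(U,W)\in\mathscr A$, and therefore so are $\|G(W)\|_H$ and $\|AU+JW\|_H$. Now (5) gives the stated Sobolev bound.

**Step 5: dimension.** By (17), there are $T$ and $C_1$ such that any two solutions in $\mathscr A$ satisfy

$$
\|y_1(T)-y_2(T)\|_Y\le\tfrac14\|y_1(0)-y_2(0)\|_Y+C_1\sup_{[0,T]}\|U_1-U_2\|_H.\tag{18}
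$$

Let $\mathcal K\subset\mathscr A$ have diameter at most $\rho$, and fix one solution $U_*$ starting in $\mathcal K$. As $U$ ranges over the solutions starting in $\mathcal K$, the functions $(U-U_*)/\rho$ lie in a ball of $C([0,T];V)\cap C^1([0,T];H)$. By Lipschitz dependence on the data, this ball can be chosen independently of $\mathcal K$ and $\rho$.

By Arzelà–Ascoli, the ball is covered by a finite number $n$ of sets of diameter at most $1/(4C_1)$ in $C([0,T];H)$. By (18), $S(T)\mathcal K$ is then a union of at most $n$ subsets of $\mathscr A$ of diameter at most $\rho/2$.

Since $S(T)\mathscr A=\mathscr A$, induction covers $\mathscr A$ by $n^j$ sets of diameter at most $2^{-j}\operatorname{diam}\mathscr A$, for every $j$. The fractal dimension of $\mathscr A$ is therefore at most $\log_2n$. This proves part (b). ∎

## Appendix. The geometric assumption of [2] provides $d$

In [2], the convex wall $\Gamma_1$ is a level surface of a convex function whose gradient points along $\nu$, and $(x-x_0)\cdot\nu\le0$ on $\Gamma_1$. Convexity gives $(y-x)\cdot\nu(x)\le0$ for $x,y\in\Gamma_1$. So the next lemma applies with $\Sigma=\Gamma_1$, which is a neighbourhood of $\Gamma\setminus\omega$. The local formula follows [13], and the smoothing follows Ghomi [10].

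**Lemma 5.** *Let $\Sigma\subset\Gamma$ be relatively open. Suppose that $(y-x)\cdot\nu(x)\le0$ and $(x-x_0)\cdot\nu(x)\le0$ for all $x,y\in\Sigma$. Then there is $d\in C^\infty(\mathbb R^3)$ with $\nabla^2d\ge I$ and $\partial_\nu d=0$ on $\Sigma$.*

*Proof.* Near $\Gamma$, let $\ell$ be the signed distance to $\Gamma$, with $\nabla\ell=\nu$ on $\Gamma$. Put

$$
a=-(x-x_0)\cdot\nabla\ell,\qquad d_1=\tfrac12|x-x_0|^2+a\ell+\lambda\ell^2 .
$$

On $\Gamma$ we have $\nabla d_1=x-x_0+a\nu$, so $\partial_\nu d_1=0$. On $\overline\Sigma$, the hypotheses give $a\ge0$ and $\nabla^2\ell\ge0$. Hence, for large $\lambda$,

$$
\nabla^2d_1(\xi,\xi)\ge|\xi|^2+2(\nabla a\cdot\xi)(\nu\cdot\xi)+2\lambda(\nu\cdot\xi)^2\ge\tfrac34|\xi|^2\quad\text{on }\overline\Sigma .
$$

Let $T_x(y)=d_1(x)+\nabla d_1(x)\cdot(y-x)$. For $x,y\in\overline\Sigma$,

$$
d_1(y)-T_x(y)=\tfrac12|y-x|^2-a(x)\,\nu(x)\cdot(y-x)\ge\tfrac12|y-x|^2 .
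$$

It follows that $d_1(y)\ge T_x(y)+\frac14|y-x|^2$ for all $x,y$ in a small compact neighbourhood $\mathcal U\subset\mathbb R^3$ of $\overline\Sigma$. For nearby pairs this follows from Taylor's formula and the Hessian bound. For the remaining pairs it follows from the last display by continuity.

Define

$$
d_2(y)=\max_{x\in\mathcal U}\big(T_x(y)+\tfrac14|y-x|^2\big),\qquad y\in\mathbb R^3 .
$$

Then $d_2=d_1$ on $\mathcal U$, and $d_2(y)-\frac14|y|^2$ is convex. So the mollifications $d_2^\delta$ have Hessian at least $\frac12I$, and they converge to $d_1$ in $C^2$ on compact subsets of the interior of $\mathcal U$.

Take a smooth $\eta$, compactly supported in that interior, with $\eta=1$ near $\overline\Sigma$. For small $\delta$, the function $d=4\big(d_2^\delta+\eta\,(d_1-d_2^\delta)\big)$ has the required properties. ∎
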